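# ε-Strong Simulation for Multidimensional Stochastic Differential Equations at Optimal Cost, and the Smoothness It Requires

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a multidimensional diffusion on $[0,1]$. An $\varepsilon$-strong simulation algorithm returns a piecewise constant path that is uniformly within $\varepsilon$ of $X$ with probability one, and refines it on request. Blanchet, Chen and Dong gave such an algorithm for diffusion coefficients $\sigma$ with three bounded derivatives. Its output grows like a power of $1/\varepsilon$ larger than two. We give an algorithm whose total cost is $O(\varepsilon^{-2})$ in every $L^p$, which is the optimal order. It needs bounded Lipschitz coefficients and a Lipschitz derivative $\nabla\sigma$, and no nondegeneracy. The condition on $\nabla\sigma$ is sharp. In dimension at least nine, expected cost $O(\varepsilon^{-2})$ is attainable over the equations in which $\nabla\sigma$ has modulus of continuity $\omega$ if and only if $\omega(r)=O(r)$. For every Hölder exponent below one, the exponent of the cost grows at least linearly with the dimension.

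*Keywords:* stochastic differential equation, Monte Carlo method, Lévy area, rough path, complexity.

## 1. Introduction

We study the Itô equation

$$dX(t)=\mu(X(t))\,dt+\sigma(X(t))\,dZ(t),\qquad X(0)=x_0,\quad 0\le t\le1, \tag{1.1}$$

in $\mathbb R^d$, driven by a Brownian motion $Z$ in $\mathbb R^{d'}$. Following Blanchet, Chen and Dong [2], a *tolerance-enforced*, or *$\varepsilon$-strong*, simulation is a family $(X_\varepsilon)_{0<\varepsilon<1}$, defined on one probability space with $X$, that has four properties.

- **(T1)** $X_\varepsilon$ is a step function with finitely many pieces.
- **(T2)** $X_\varepsilon$ is generated exactly, in finitely many operations.
- **(T3)** Almost surely, $\sup_t|X_\varepsilon(t)-X(t)|<\varepsilon$.
- **(T4)** After $X_{\varepsilon_1},\dots,X_{\varepsilon_{m-1}}$ have been generated, $X_{\varepsilon_m}$ can be generated for any smaller tolerance $\varepsilon_m$.

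This paper determines the optimal order of the cost of such a simulation, and the smoothness of $\sigma$ needed to attain it.

The first constructions dealt with Brownian motion and one-dimensional processes [1, 6, 13]; see also [10]. General multidimensional equations were first treated in [2], assuming that $\mu$ has one and $\sigma$ has three bounded derivatives. There the error of a scheme with mesh $\Delta$ is bounded by $G\Delta^{a}$, where $a<1/2$ and $G$ is a random variable that can be simulated. The output therefore has about $(G/\varepsilon)^{1/a}$ pieces. No bound on the expected running time is proved.

The method of [2] was extended to fractional noise in [7]. It was used in [4] to sample elliptic diffusions exactly at fixed times, at infinite expected cost. Recently Blanchet, Jin and Liu [3] obtained finite expected cost for that problem. Their samplers return finitely many values of the process and require uniform ellipticity. For uniform approximation of a general, possibly degenerate, equation, we know of no improvement on [2].

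We lower the smoothness of $\sigma$ to a Lipschitz first derivative, and we bound the entire cost by $O(\varepsilon^{-2})$ with no logarithmic loss. Since (1.1) is well posed for Lipschitz coefficients, one might hope to weaken the assumption further. We prove that no weaker modulus of continuity for $\nabla\sigma$ allows this cost. We do not determine the exact cost below the threshold, or the threshold in dimensions less than nine. Our constants are large, and we make no claim of practical efficiency.

Several ideas come from earlier work. The plan of simulating bounds on the Lévy areas by exponential tilting and inserting them in a pathwise estimate is that of [2]. Our pathwise estimates follow Davie [9]. In particular, the divergent harmonic sum in Section 6.2 adapts his uniqueness proof at critical regularity. He also found that a Lipschitz derivative is the threshold, on the Hölder scale, for uniqueness to hold for all coefficients at once along a Brownian path. The greedy partition of time is in the spirit of [5]. We also use the top-down sampling of minima from [11] and Pinelis's hyperbolic cosine argument [12].

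Section 2 states the results, and Section 3 describes what has to be simulated. Sections 4 and 5 simulate it, first for the Brownian path and then for its areas. Section 6 contains the error analysis and Section 7 the lower bounds. Three proofs are deferred to the appendix.

## 2. Main Results

We write $|\cdot|$ for the Euclidean norm of a vector or matrix and for the length of an interval. Operator norms are $\|\cdot\|$, and $L^p(\mathbb P)$ norms are $\|\cdot\|_p$. A *modulus* is a continuous, concave, nondecreasing function $\omega\not\equiv0$ on $[0,\infty)$ with $\omega(0)=0$. Fix $M\ge2$, and let $\mathcal C_\omega$ be the class of coefficients with

$$|\mu|,\ \|\sigma\|,\ \|\nabla\sigma\|\le M,\qquad |\mu(x)-\mu(y)|\le M|x-y|,\qquad \|\nabla\sigma(x)-\nabla\sigma(y)\|\le M\omega(|x-y|).$$

For $\omega(r)=r$ we write $\mathcal C_{\rm Lip}$.

An algorithm knows the class and learns about the equation through *queries*. A query returns $\mu,\sigma,\nabla\sigma$ at a point. We charge one unit for each query, uniform random number, memory access and elementary operation on real numbers (arithmetic, comparison, integer part, $\sqrt{\cdot}$, $\exp$, $\log$, $\cos$). In Sections 2–6, $C$ denotes constants that can be computed from $M,d,d'$. Constants $C_p$ may also depend on a moment order $p$.

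The simulation proceeds in stages $\ell=0,1,\dots$. Put $\theta=3/4$ and $\delta_\ell=\theta^\ell$. Stage $\ell$ supplies a partition $\pi_\ell$ of $[0,1]$ into dyadic intervals, the values of $Z$ at its nodes, and a number $K_\ell\ge1$. From these, Procedure A in Section 2.2 computes a step function $\hat X^\ell$ and a number $G_\ell\in[1,\infty]$.

**Theorem 2.1.** *Let $(\mu,\sigma)\in\mathcal C_{\rm Lip}$, and let the stages be generated by Algorithm I of Section 5.2. Almost surely, for every $\ell$,*

$$\sup_{0\le t\le1}|\hat X^\ell(t)-X(t)|\le G_\ell\,\delta_\ell .$$

*Moreover, $\mathbb P(G_\ell>x)\le C_p(x^{-p}+\delta_\ell^p)$ for all $p,x\ge1$ and all $\ell$.*

This leads to our main result.

**Theorem 2.2.** *There is an algorithm that satisfies (T1)–(T4) for every $(\mu,\sigma)\in\mathcal C_{\rm Lip}$. Its total cost $W(\varepsilon)$ for reaching tolerance $\varepsilon$ satisfies*

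$$\|W(\varepsilon)\|_p\le C_p\,\varepsilon^{-2}\qquad\text{for all }p\ge1,\ 0<\varepsilon<1 .$$

The lower bounds do not use (T4). Call an algorithm *$\varepsilon$-correct on $\mathcal C_\omega$* if, for each equation in the class with $x_0=0$, it halts almost surely and its output can be coupled with $X$ at uniform distance at most $\varepsilon$ almost surely.

**Theorem 2.3.**

*(a) Let $(\mu,\sigma)\in\mathcal C_\omega$. If a random step function is almost surely within $\varepsilon$ of $X$, its expected number of pieces is at least*

$$\frac1{9\varepsilon^2}\Big(\mathbb E\int_0^1|\sigma(X(t))|^2dt-6M\varepsilon\Big).$$

*(b) Let $k\ge5$ be an integer, $d\ge2k-1$, $d'\ge k$ and $0<\kappa<(k-2)/3$. Suppose that $\omega(r)/r\to\infty$ as $r\downarrow0$. For all small $\varepsilon$, every algorithm that is $\varepsilon$-correct on $\mathcal C_\omega$ makes on average more than*

$$\varepsilon^{-2}\big(\omega(\varepsilon)/\varepsilon\big)^{\kappa}$$

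*queries on the constant coefficient equation whose solution is $(Z_1,\dots,Z_k,0,\dots,0)$.*

By concavity, $\omega(r)/r$ either stays bounded or tends to infinity as $r\downarrow0$. The two theorems therefore cover every modulus.

**Corollary 2.4.** *Let $d\ge9$ and $d'\ge5$. Then $\varepsilon$-strong simulation on $\mathcal C_\omega$ at expected cost $O(\varepsilon^{-2})$ is possible if and only if $\omega(r)=O(r)$.*

**Remark.** If $d=d'\ge9$ and $\omega(r)=r^\gamma$ with $0<\gamma<1$, the exponent of $1/\varepsilon$ in the cost is at least $2+(1-\gamma)(d-4)/6$. At $\gamma=1$ it equals $2$ in every dimension.

### 2.1. On unbounded coefficients

As in [2], boundedness can be dropped if one asks only for termination.

**Corollary 2.5.** *Suppose that $\mu$ and $\nabla\sigma$ are locally Lipschitz, with known bounds on each ball, and that $X$ does not explode on $[0,1]$. Then there is an algorithm satisfying (T1)–(T4).*

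### 2.2. The evaluation of $G_\ell$

For $I=[s,t]$ write $I^-=s$ and $f_I=f(t)-f(s)$, and let $I',I''$ be the left and right halves of $I$. Let $D_p$ be the set of dyadic intervals of length $2^{-p}$. The iterated Itô integral and its antisymmetric part $L_I$, the Lévy area, are related by

$$A_I=\int_s^tZ_{[s,u]}\otimes dZ(u)=\tfrac12\big(Z_I\otimes Z_I-|I|\,\mathrm{Id}\big)+L_I .$$

Chen's relation reads $A_{[s,t]}=A_{[s,u]}+A_{[u,t]}+Z_{[s,u]}\otimes Z_{[u,t]}$. Define the linear map $g(x)$ on matrices by $g(x)(z\otimes z')=(\nabla\sigma(x)[\sigma(x)z])z'$. On $\mathcal C_{\rm Lip}$ the function $g$ is bounded and Lipschitz.

At stage $\ell$, let $n$ be the least integer with $h:=2^{-n}\le\delta_\ell^2$. Put $t_j=jh$ and $I_j=[t_j,t_{j+1}]$. The partition $\pi_\ell$ will refine $D_n$. Let $\nu_j$ be the number of its members inside $I_j$.

**Procedure A.** The constants $C_0,C_1$ are fixed in Section 6.

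1. Set $Y_0=x_0$ and $Y_{j+1}=Y_j+\mu(Y_j)h+\sigma(Y_j)Z_{I_j}$. We regard $Y$ as a function on the grid $\{t_j\}$. At a node $u\in[t_j,t_{j+1})$ of $\pi_\ell$, put $\hat X^\ell(u)=Y_j+\sigma(Y_j)Z_{[t_j,u]}$, and keep this value until the next node. Put $\hat X^\ell(1)=Y_{2^n}$.

2. Let $H_jx=(\nabla\sigma(Y_j)[x])Z_{I_j}$. Starting from $\Phi_0=\mathrm{Id}$, put $\Psi_j=(\mathrm{Id}+H_j)\Phi_j$. If $\|\Psi_j-\mathrm{Id}\|\le1/4$, set $\Phi_{j+1}=\Psi_j$. Otherwise set $\Phi_{j+1}=\mathrm{Id}$ and call $j+1$ a *restart*. Let $N$ be the number of restarts, and define the *weights* $c_j=\Phi_j^{-1}g(Y_j)$.

3. Put $\tilde A_j=A_{I_j}-\sum_{J\in\pi_\ell,\,J\subseteq I_j}L_J$. By Chen's relation this is an explicit function of the increments $Z_J$, $J\in\pi_\ell$. Set
$$V=\delta_\ell^{-1}\max_k\Big|\sum_{j<k}c_j\tilde A_j\Big|,\qquad\Gamma=N+K_\ell+\log(1+V).$$

4. Call the stage *regular* if
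$$h\sum_j\nu_j^4\le C_0 \tag{2.1}$$
and, for all integers $p\in[n/2,n]$ and all $J\in D_{\lfloor n/4\rfloor}$,
$$\sum_{I\in D_p,\ I\subseteq J}\big(|Y_I|^2+|Z_I|^2\big)\le C_0|J|. \tag{2.2}$$

5. If the stage is regular and $C_1\Gamma\le n/20$, set $G_\ell=2^{C_1\Gamma}$. Otherwise set $G_\ell=\infty$.

The procedure costs $O(|\pi_\ell|)$, where $|\pi_\ell|$ is the number of intervals.

## 3. The main idea of the construction

Three things stand between [2] and the order $\varepsilon^{-2}$. First, a uniform grid loses a logarithm, because a few Brownian increments are large. We therefore refine locally. Second, the areas must be bounded at their natural size. We bound them in $\ell^2$ and along one weighted sum, in place of a Hölder norm. Third, conditioning on the absence of future record breakers has to be paid for. We avoid it by first sampling a bound for all future stages, and then generating each stage so that it obeys the bound and still has the right law.

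For $I\subseteq I_j$ put $\hat c^{\,\ell}(I)=c_j/(1+\max_k\|c_k\|)$, using the grid and weights of stage $\ell$. For a family of matrices $x=(x_I)_{I\in\pi_\ell}$, define the norm

$$[x]_\ell=\max\Big\{\Big(\sum_{I\in\pi_\ell}|x_I|^2\Big)^{1/2},\ \max_u\Big|\sum_{I\in\pi_\ell,\ I\subseteq[0,u]}\hat c^{\,\ell}(I)x_I\Big|\Big\}.$$

**Proposition 3.1.** *Algorithm I generates the stages of a standard Brownian motion $Z$, and the following hold.*

- **(S1)** *Each $I\in\pi_\ell$ has $|I|\le\delta_\ell^2$ and $|Z_I|\le\delta_\ell$. In $\pi_{\ell+1}$ it is either kept or replaced by its two halves.*
- **(S2)** *At each stage, the $\nu_j$ are bounded by i.i.d. variables whose law does not depend on $\ell$ and has all moments.*
- **(S3)** *$K_m^2\le K_\ell^2+m-\ell$ for $m\ge\ell$, and $\mathbb P(K_\ell^2>30+x)\le2e^{-x}$ for $x\ge0$.*
- **(S4)** *Almost surely, $[L]_\ell\le CK_\ell|\pi_\ell|^{1/2}\delta_\ell^2$ for all $\ell$.*
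- **(S5)** *The cost $W_\ell$ of stages $0,\dots,\ell$, including Procedure A, satisfies $\|W_\ell\|_p\le C_p\delta_\ell^{-2}$.*

## 4. Tolerance-enforced simulation of the Brownian path

In the Lévy–Ciesielski construction, $Z(1)$ and the vectors $\xi_I$ indexed by dyadic intervals are independent standard Gaussians, and

$$Z_{I'}=\tfrac12Z_I+\tfrac12|I|^{1/2}\xi_I,\qquad Z_{I''}=\tfrac12Z_I-\tfrac12|I|^{1/2}\xi_I. \tag{4.1}$$

We take $\xi_I=\chi_I\eta_I$, with $\eta_I$ standard Gaussian and $\chi_I\in\{\pm1\}$. This section generates the $\eta_I$. Its bounds hold whatever the signs are.

Let $(E_I)$ be independent exponential variables of rate one, and put

$$T_I=\min_{J\subseteq I}\,(|I|/|J|)^2E_J=\min(E_I,\,4T_{I'},\,4T_{I''}).$$

Then $T_I$ is exponential with rate $\sum_{k\ge0}2^k4^{-k}=2$. The three variables on the right are independent, with rates $1,\frac12,\frac12$. The family can therefore be generated from the root down, at constant cost per interval. Given $T_I$, choose which of the three attains the minimum, with probabilities $\frac12,\frac14,\frac14$. Set each of the others equal to $T_I$ plus a fresh exponential variable of its own rate.

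Given $E_I$, generate in the same way $d'$ independent exponential variables $x_i$ of mean $d'$ whose minimum is $E_I$. Then the $u_i=1-e^{-x_i/d'}$ are independent uniforms, and $u_i\ge\min(E_I,1)/(2d')$. Let $\eta_I$ have coordinates $\sqrt{-2\log u_i}\,\cos(2\pi u_i')$, with fresh uniforms $u_i'$. The $\eta_I$ are independent standard Gaussian vectors, and

$$|\eta_I|\le d'\lambda(T_I),\qquad\text{where }\lambda(x)=30+\log^+(1/x).$$

Define

$$\rho_I=\max\big\{|Z_I|,\ 2d'|I|^{1/2}\lambda(T_I)\big\}.$$

This number is known as soon as the parent of $I$ has been split. By (4.1), $|Z_{I'}|\le\frac12\rho_I+\frac14\rho_I$. Also $T_{I'}\ge T_I/4$ and $2^{-1/2}(1+\frac{\log4}{30})<\theta$. The same holds for $I''$, so

$$\max(\rho_{I'},\rho_{I''})\le\theta\rho_I. \tag{4.2}$$

Let $\pi_\ell$ consist of the maximal dyadic intervals with $\rho_I\le\delta_\ell$. By (4.2), property (S1) holds, and the intervals halved in passing from $\pi_m$ to $\pi_{m+1}$ are exactly those of

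$$S_m=\{J:\ \delta_{m+1}<\rho_J\le\delta_m\}.$$

Finally, let $(E_m^*)_{m\ge0}$ be a further independent sequence of exponential variables of rate one. Put

$$T_\ell^*=\min_{m\ge\ell}2^{m-\ell}E^*_m=\min(E^*_\ell,\,2T^*_{\ell+1}),\qquad K_\ell=\lambda(T^*_\ell)^{1/2}.$$

These are generated from the top down in the same way. Since $T_\ell^*$ has rate two and $T^*_m\ge2^{\ell-m}T^*_\ell$, property (S3) holds. Also $\lambda(E^*_m)\le K_m^2$.

## 5. Tolerance-enforced simulation of the Lévy areas

Write $z\wedge z'=\frac12(z\otimes z'-z'\otimes z)$. Chen's relation and (4.1) give

$$L_J=L_{J'}+L_{J''}+\chi_Ja_J,\qquad a_J=\tfrac12|J|^{1/2}\,\eta_J\wedge Z_J,\qquad|a_J|\le\rho_J^2. \tag{5.1}$$

The splits in $S_m$ thus contribute to the area over $I$ the amount

$$L^m_I=\sum_{J\in S_m,\ J\subseteq I}\chi_Ja_J .$$

This is linear in the new signs, with coefficients that are known before the signs are drawn.

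### 5.1. Sampling signs under a bound announced in advance

For $0\le i\le m$, let $v^i_1,\dots,v^i_s$ be vectors in a Euclidean space with $\sum_k|v_k^i|^2\le1$. Let $F_i\ge0$ be functions on $\{\pm1\}^s$ such that

$$F_i(\chi)\le\max_{k\le s}\Big|\sum_{l\le k}\chi_lv_l^i\Big|. \tag{5.2}$$

Let $r(\chi)$ be the least integer $u\ge0$ with $F_i(\chi)^2\le2(u+i+4)$ for all $i$. If $r(\chi)=u\ge1$, let $\iota(\chi)$ be the least $i$ with $F_i(\chi)^2>2(u+i+3)$.

Define a law $Q_{i,t}$ by drawing the signs in order. Let $\Sigma_k=\sum_{l\le k}\chi_lv^i_l$. Until $|\Sigma_k|$ first exceeds $t$, choose $\chi_{k+1}=\pm1$ with probabilities proportional to $\cosh(t|\Sigma_k\pm v^i_{k+1}|)$. After that, use fair coins.

**Procedure B.** The input is a number $E>0$.

1. Put $u=\lfloor-\log_2(1-e^{-E})\rfloor$, and draw $i\ge0$ with probability $2^{-i-1}$. If $u=0$ or $i>m$, go to Step 3.
2. Draw $\chi$ from $Q_{i,t}$, where $t^2=2(u+i+3)$. If $r(\chi)=u$ and $\iota(\chi)=i$, return $\chi$ with probability $2^{u+i+2}\,2^{-s}/Q_{i,t}(\chi)$.
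3. If nothing has been returned, draw uniform sign vectors until one has $r(\chi)=0$, and return it.

**Lemma 5.1.** *The probability in Step 2 is at most one, and each trial in Step 3 succeeds with probability at least $1/2$. The output always satisfies $F_i(\chi)^2\le3(\lambda(E)+i)$ for all $i$. If $E$ is exponential with rate one, the output is uniform on $\{\pm1\}^s$.*

### 5.2. Joint simulation and the proof of Theorem 2.2

To generate the signs of $S_m$, list $S_m$ from left to right. For $0\le\ell\le m$ put

$$F_{m-\ell}=\frac{[L^m]_\ell}{\sqrt{2|\pi_m|}\,\delta_m^2},\qquad v_J^{m-\ell}=\frac{\big(a_J\mathbf 1_{J^\ell},\ \hat c^{\,\ell}(J)a_J\big)}{\sqrt{2|\pi_m|}\,\delta_m^2}. \tag{5.3}$$

Here $J^\ell$ is the member of $\pi_\ell$ containing $J$, and $a_J\mathbf 1_{J^\ell}$ is the family indexed by $\pi_\ell$ with entry $a_J$ at $J^\ell$ and zero elsewhere. By (5.1), $\sum_J|v_J^{m-\ell}|^2\le1$. Condition (5.2) holds by the definition of $[\cdot]_\ell$.

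**Algorithm I.**

0. Generate $Z(1)$, $T_{[0,1]}$ and $T_0^*$. Starting from $[0,1]$, split every interval with $\rho_I>1$, using fair signs. This gives $\pi_0$. Set $m=0$.
1. Run Procedure A for stage $m$ and store the weights.
2. Generate $E_m^*$ and $T^*_{m+1}$. For each $J\in S_m$ generate $E_J,\eta_J,T_{J'},T_{J''}$.
3. Obtain $(\chi_J)_{J\in S_m}$ from Procedure B, with input $E_m^*$ and the data (5.3). Split these intervals by (4.1), increase $m$ by one, and go to Step 1.

**Lemma 5.2.** *The process $Z$ defined by Algorithm I is a standard Brownian motion. The signs are i.i.d., fair, and independent of $\mathcal U=\sigma\big(Z(1),(E_I,\eta_I)_I\big)$. Almost surely, $L_I=\sum_{m\ge\ell}L_I^m$ for all $\ell$ and all $I\in\pi_\ell$.*

*Proof of Proposition 3.1.* Properties (S1) and (S3) were shown in Section 4.

For (S2), let $i$ be the least integer with $\theta^i\rho_{I_j}\le\delta_\ell$. It is positive, since $\rho_{I_j}\ge60\sqrt h$. By (4.2),

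$$\nu_j\le2^i\le\theta^{-3i}\le C(\rho_{I_j}/\sqrt h)^3.$$

By Lemma 5.2, the increments $(Z_I)_{I\in D_n}$ are independent of $(T_I)_{I\in D_n}$. So the $\rho_{I_j}/\sqrt h$ are independent copies of $\rho_{[0,1]}$, which has all moments.

For (S4), Lemma 5.1, (S3) and $|\pi_m|\le2^{m-\ell}|\pi_\ell|$ give

$$[L^m]_\ell\le CK_\ell\,(1+m-\ell)^{1/2}(\sqrt2\,\theta^2)^{m-\ell}\,|\pi_\ell|^{1/2}\delta_\ell^2 .$$

Since $\sqrt2\,\theta^2<1$, we can sum over $m\ge\ell$ and apply Lemma 5.2.

For (S5), all the $F_i$ can be evaluated in $O(\sum_{\ell\le m}|\pi_\ell|)$ operations, by summing $L^m$ from each partition to the next coarser one. The same bound covers a draw from $Q_{i,t}$ and its probability, because each vector in (5.3) has boundedly many nonzero coordinates. The number of trials in Procedure B is dominated by a geometric variable. By (S2), $\|\,|\pi_\ell|\,\|_p\le C_p\delta_\ell^{-2}$. Hölder's inequality and summation of geometric series give (S5). ∎

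**Algorithm II.** Given $\varepsilon$, run Algorithm I up to the first stage $\ell^*$ with $G_{\ell^*}\delta_{\ell^*}<\varepsilon$, and output $X_\varepsilon=\hat X^{\ell^*}$. For a smaller tolerance, resume from that stage.

*Proof of Theorem 2.2, given Theorem 2.1.* The sequence of stages does not depend on the tolerances, and the error bounds hold at all stages simultaneously. So (T1)–(T4) hold, even for adaptively chosen tolerances, provided that $\ell^*<\infty$.

Let $\ell_0$ be the least index with $\delta_{\ell_0}<\varepsilon$. For every $q\ge1$,

$$\mathbb P(\ell^*>\ell_0+j)\le\mathbb P(G_{\ell_0+j}>\theta^{-j})\le C_q\theta^{qj}.$$

Hence $\ell^*<\infty$ almost surely. Taking $q=6p$ and using (S5),

$$\|W_{\ell^*}\|_p\le\|W_{\ell_0}\|_p+\sum_{j\ge0}\|W_{\ell_0+j+1}\|_{2p}\,\mathbb P(\ell^*>\ell_0+j)^{1/(2p)}\le C_p\varepsilon^{-2}.\qquad∎$$

## 6. Error analysis and the proof of Theorem 2.1

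Fix $\ell$, and write $\delta=\delta_\ell$ and $K=K_\ell$, so that $\delta^2/2<h\le\delta^2$. In Sections 6.1 and 6.2 we argue pathwise on the event $G_\ell<\infty$. The constants $C$ may depend on $C_0$ but not on $C_1$. Since $1\le K\le\Gamma\le n/(20C_1)$, a large $C_1$ ensures that $K\le n$ and that $n$ exceeds any prescribed constant. With (2.1), this gives

$$|\pi_\ell|\le C\delta^{-2},\qquad\max_j\nu_j\le C\delta^{-1/2},\qquad K^2\delta^{1/2}\le C. \tag{6.1}$$

### 6.1. The local remainders

For $I=[s,t]$ define

$$R_I=X_I-\mu(X(s))|I|-\sigma(X(s))Z_I-g(X(s))A_I,\qquad w_I=|X_I-\sigma(X(s))Z_I|.$$

For adjacent intervals $I=[s,u]$ and $J=[u,t]$, Chen's relation gives

$$R_{I\cup J}-R_I-R_J=\mu(X)_I\,|J|+\big(\sigma(X)_I-\nabla\sigma(X(s))[\sigma(X(s))Z_I]\big)Z_J+g(X)_I\,A_J .$$

Therefore

$$|R_{I\cup J}-R_I-R_J|\le C(|Z_I|+w_I)(|J|+|A_J|)+C(|Z_I|^2+w_I)|Z_J|. \tag{6.2}$$

**Lemma 6.1.** *For $t\in I\in\pi_\ell$ we have $|X(t)-X(I^-)|\le CK\delta$. Moreover,*

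$$\sum_j|Z_{I_j}|\le C/\delta,\qquad\sum_j|A_{I_j}|\le CK,\qquad\max_j\big(|Z_{I_j}|+|A_{I_j}|\big)\le C\delta^{1/2},$$

*and, with $u$ ranging over the nodes of $\pi_\ell$ in $I_j$,*

$$\sum_j\Big(|Z_{I_j}||A_{I_j}|+\max_u|R_{[t_j,u]}|\Big)\le CK\delta .$$

*Proof.* For $m\ge\ell$ put

$$\alpha_m=\Big(\sum_{J\in\pi_m}(|A_J|+\delta_m^2)^2\Big)^{1/2},\qquad r_m=\sum_{J\in\pi_m}|R_J|.$$

We have $\delta_m^{-2}\le|\pi_m|\le C2^{m-\ell}\delta^{-2}$ and $2\theta^3<0.9$. So (S1), (S3) and (S4) give

$$\delta_m\le\alpha_m\le\delta_m|\pi_m|^{1/2}\alpha_m\le CK_m|\pi_m|\delta_m^3\le CK\delta\,(0.9)^{m-\ell}. \tag{6.3}$$

For $I\in\pi_{m+1}$ we have $w_I\le C(|A_I|+\delta_{m+1}^2)+|R_I|$. Apply (6.2) to the halves of each interval of $S_m$, and sum using Cauchy–Schwarz:

$$r_m\le(1+C\alpha_{m+1})\,r_{m+1}+C\delta_{m+1}|\pi_{m+1}|^{1/2}\alpha_{m+1}+C\alpha_{m+1}^2 .$$

For a deterministic interval $I$, the Itô isometry gives $\|w_I\|_2\le C|I|$ and then $\|R_I\|_2\le C|I|^{3/2}$. So the sum of $|R_I|$ over all dyadic intervals is almost surely finite, and $r_m\to0$. By (6.3), $\sum_m\alpha_m\le C$. Iterating the recursion yields

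$$r_m\le CK\delta\,(0.9)^{m-\ell}.$$

It follows that $|X_J|\le C\alpha_m+r_m\le CK\delta(0.9)^{m-\ell}$ for $J\in\pi_m$. As $m$ increases by one, the left endpoint of the interval containing $t$ either stays fixed or crosses one member of $\pi_{m+1}$. Summing over $m$ proves the first assertion.

Next put $B_j=\sum_{J\in\pi_\ell,\,J\subseteq I_j}(|A_J|+\delta^2+|R_J|)$. Then

$$\sum_jB_j^2/\nu_j\le2\alpha_\ell^2+2r_\ell^2\le CK^2\delta^2.$$

By Cauchy–Schwarz, (2.1) and (6.1),

$$\sum_jB_j\le\sum_j\nu_jB_j\le CK,\qquad\sum_jB_j^2\le C\delta. \tag{6.4}$$

For a node $u\in I_j$, summation over the members of $\pi_\ell$ in $[t_j,u]$ gives

$$|Z_{[t_j,u]}|\le\nu_j\delta,\qquad\Big|A_{[t_j,u]}-\sum_{J\subseteq[t_j,u]}L_J\Big|\le C\nu_j^2\delta^2. \tag{6.5}$$

It also gives $|X_{[t_j,u]}|\le C(\nu_j\delta+B_j)$, and then $w_{[t_j,u]}\le C(\nu_j^2\delta^2+B_j)$. Appending the members one at a time in (6.2), we obtain

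$$|R_{[t_j,u]}|\le\sum_{J\in\pi_\ell,\,J\subseteq I_j}|R_J|+C\big(\nu_j^3\delta^3+\nu_j\delta B_j+B_j^2\big).$$

Since $|A_{I_j}|\le B_j+C\nu_j^2\delta^2$, the remaining assertions follow from (2.1), (6.1), (6.4) and (6.5). ∎

### 6.2. Propagation of the error

Put $e_j=X(t_j)-Y_j$ and $Q(y,e)=\sigma(y+e)-\sigma(y)-\nabla\sigma(y)[e]$. Then

$$e_{j+1}=(\mathrm{Id}+H_j)e_j+Q(Y_j,e_j)Z_{I_j}+g(Y_j)A_{I_j}+\zeta_j, \tag{6.6}$$

where $|\zeta_j|\le C|e_j|(h+|A_{I_j}|)+|R_{I_j}|$. Since $\nabla\sigma$ is Lipschitz, for $|e|,|e'|\le\bar e$ we have

$$|Q(y,e)|\le C\bar e^{\,2},\qquad|Q(y,e)-Q(y',e')|\le C\bar e\,(|y-y'|+|e-e'|). \tag{6.7}$$

By Lemma 6.1 we may assume $\|H_j\|\le1/5$. Hence $\|\Psi_j-\mathrm{Id}\|\le1/2$.

**Lemma 6.2.** *Let $1\le i\le n/20$ be an integer with $2^i\ge K$, and put $\bar e=2^i\sqrt h$. Let $a<b$ be indices with no restart strictly between them, and suppose that $|e_j|\le\bar e$ for $a\le j<b$. Then*

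$$|e_b|\le2|e_a|+C_2(V+K)\delta+C_2\,\bar e\,\Big(\sum_{j=a}^{b-1}\big(ih+|A_{I_j}|\big)+i2^ih^{1/8}\Big),$$

*where $C_2$ does not depend on $C_1$.*

*Proof.* Put $q_j=\Psi_j^{-1}Q(Y_j,e_j)$. Multiply (6.6) by $\Psi_j^{-1}$ and sum:

$$\Psi_{b-1}^{-1}e_b=\Phi_a^{-1}e_a+\sum_{j=a}^{b-1}\Big(q_jZ_{I_j}+\Psi_j^{-1}g(Y_j)A_{I_j}+\Psi_j^{-1}\zeta_j\Big).$$

Here $\|\Psi_{b-1}\|\,\|\Phi_a^{-1}\|\le2$, and $\|\Psi_j^{-1}g(Y_j)-c_j\|\le C|Z_{I_j}|$. The definition of $V$, together with (S4) and (6.1), gives

$$\Big|\sum_{j=a}^{b-1}c_jA_{I_j}\Big|\le C(V+K)\delta.$$

In view of Lemma 6.1, it remains to prove

$$\Big|\sum_{j=a}^{b-1}q_jZ_{I_j}\Big|\le C\,\bar e\,i\,\big(t_b-t_a+2^ih^{1/8}\big). \tag{6.8}$$

For $a\le j\le k<b$, (6.7) and the absence of restarts give

$$|q_k-q_j|\le C\bar e\Big(|Y_k-Y_j|+\sum_{l=j}^{k-1}\gamma_l\Big),\qquad\gamma_l=|e_{l+1}-e_l|+\bar e\,|Z_{I_{l+1}}|. \tag{6.9}$$

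By (6.6) and Lemma 6.1, $\sum_{l=a}^{b-2}\gamma_l\le C(\bar e/\delta+K)\le C2^i$. For $n-2i\le p\le n$, condition (2.2) gives

$$\sum_{I\in D_p,\ I\subseteq[t_a,t_b]}\big(|Y_I|^2+|Z_I|^2\big)\le C(t_b-t_a+h^{1/4}),\qquad\max_{I\in D_p}|Z_I|\le Ch^{1/8}. \tag{6.10}$$

Partition $[t_a,t_b]$ into maximal dyadic intervals of length at most $\bar e^{\,2}=4^ih$. At most two of them have any given smaller length. Write $q(t_j)=q_j$. For each interval $I$ of this partition, repeated halving gives

$$\sum_{I_j\subseteq I}q_jZ_{I_j}=q(I^-)Z_I+\sum_{J\subseteq I\text{ dyadic},\ |J|>h}\big(q((J'')^-)-q(J^-)\big)Z_{J''}.$$

The first term is at most $C\bar e\,(\bar e^{\,2}+|Z_I|^2)$. By (6.10), these terms sum to at most $C\bar e\,(t_b-t_a+ih^{1/4})$. The other terms involve $2i$ lengths $|J|$. By (6.9) and (6.10), each length contributes at most $C\bar e\,(t_b-t_a+2^ih^{1/8})$ in total. This proves (6.8). ∎

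*Proof of the error bound in Theorem 2.1.* Put $\tau=1/(16C_2)$. By Lemma 6.1 there is an integer $i_0\le C\Gamma$ with

$$2^{i_0}\ge K,\qquad2^{i_0}\sqrt h\ge C_2(V+K)\delta,\qquad i_0\ge N+1+\frac2\tau\sum_j|A_{I_j}|.$$

Put $i_r=i_0+2r$ and $a_0=0$. For $r\ge1$, let $a_r$ be the first $b>a_{r-1}$ that is a restart, or equals $2^n$, or satisfies

$$\sum_{j=a_{r-1}}^{b-1}\big(i_rh+|A_{I_j}|\big)\ge\tau. \tag{6.11}$$

Let $r^*$ be the index with $a_{r^*}=2^n$.

At most $i_0$ of the resulting pieces end at a restart, end at $2^n$, or carry $\sum|A_{I_j}|\ge\tau/2$. If the $r$th piece is not one of these, its duration is at least $\tau/(2i_r)$. These lower bounds decrease in $r$. So if $r^*>i_0$, then

$$1\ge\sum_{r=i_0+1}^{r^*}\frac{\tau}{2i_r}\ge\frac\tau6\log\frac{r^*+1}{i_0+1}.$$

In all cases $i_{r^*}\le C\Gamma$. For $C_1$ large, it follows that $i_r\le n/20$ and $C_2i_r2^{i_r}h^{1/8}\le1/8$ for all $r\le r^*$. Each term of (6.11) is then at most $\tau$, so the sum over a piece is at most $2\tau$.

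We claim that $|e_b|\le\bar e:=2^{i_r}\sqrt h$ for $b\le a_r$. This holds for $r=0$. Suppose it holds for $r-1$, so that $|e_{a_{r-1}}|\le\bar e/4$. Apply Lemma 6.2 with $a=a_{r-1}$ to $b=a+1,\dots,a_r$ in turn. Each time it gives

$$|e_b|\le\bar e\,\big(\tfrac12+\tfrac14+\tfrac18+\tfrac18\big)=\bar e.$$

This proves the claim, and hence $\max_j|e_j|\le2^{C\Gamma}\delta$.

At a node $u\in[t_j,t_{j+1})$ of $\pi_\ell$,

$$X(u)-\hat X^\ell(u)=e_j+\big(\sigma(X(t_j))-\sigma(Y_j)\big)Z_{[t_j,u]}+\mu(X(t_j))(u-t_j)+g(X(t_j))A_{[t_j,u]}+R_{[t_j,u]}.$$

Write $g(X(t_j))=\Phi_jc_j+O(|e_j|)$. By (6.5) and (S4), the fourth term is at most $C(K\delta+\nu_j^2\delta^2+|e_j|B_j)$. So the whole expression is at most $C(|e_j|+K\delta)$. Between nodes, $X$ moves by at most $CK\delta$. The total error is at most $2^{C_1\Gamma}\delta$ once $C_1$ is large enough. ∎

### 6.3. The tail of $G_\ell$

The variables $Y_j,\Phi_j,c_j$ depend only on $Z$ up to the deterministic time $t_j$. We can therefore use martingale inequalities in the natural filtration of $Z$.

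*Regularity.* Each summand of (2.2) has conditional mean at most $C|I|$ given the past at $I^-$, and $L^q$ norm at most $C_q|I|$. There are at least $2^{n/4}$ summands. By Burkholder's inequality, the sum minus its compensator has $L^q$ norm at most $C_q|J|2^{-n/8}$. By (S2), a similar estimate applies to an i.i.d. sum dominating (2.1). Choose $C_0$ to be twice a common bound for the constants in these means. Markov's inequality and a union bound then give, for every $p$,

$$\mathbb P(\text{stage $\ell$ is not regular})\le C_p\delta^p.$$

*Restarts.* From time zero or from a restart, the product of the matrices $\mathrm{Id}+H_j$ is a martingale. After an elapsed time $t\le1$, its mean square distance from $\mathrm{Id}$ is at most $Ct$. By Doob's inequality, the waiting time $\Delta$ to the next restart (infinite if there is none) satisfies $\mathbb P(\Delta\le t\mid\text{past})\le Ct$. Hence $\mathbb E[e^{-r\Delta}\mid\text{past}]\le C/r$. The first $r$ waiting times sum to at most one when $N\ge r$, so

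$$\mathbb P(N\ge r)\le e^r(C/r)^r.$$

Thus every exponential moment of $N$ is bounded uniformly in $\ell$. By (S3), the same is true of $K$.

*The weighted sum.* At a regular stage, (S4) gives

$$V\le\delta^{-1}\max_k\Big|\sum_{j<k}c_jA_{I_j}\Big|+CK.$$

The sum is a martingale whose increments have $L^p$ norm at most $C_ph$. So the first term has $L^p$ norm at most $C_p$.

By Hölder's inequality, $\mathbb E[2^{pC_1\Gamma};\text{ regular}]\le C_p$ for every $p$. If $G_\ell>x$, then either the stage is not regular or $2^{C_1\Gamma}>\min(x,2^{n/20})$. Markov's inequality completes the proof of Theorem 2.1. ∎

## 7. Lower bounds and the proof of Theorem 2.3

The notation in this section is independent of that in Sections 2.2–6.

### 7.1. The size of the output

Put $\tau_0=0$, and let $\tau_i$ be the first time after $\tau_{i-1}$ at which $|X-X(\tau_{i-1})|=3\varepsilon$. Let $N$ be the number of $i\ge1$ with $\tau_i\le1$. Two consecutive such times cannot lie in the same piece, so there are at least $N+1$ pieces. Apply Itô's formula to $|X-X(\tau_{i-1})|^2$ on $[\tau_{i-1},\tau_i\wedge1]$, sum over $i\le N+1$, and take expectations:

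$$9\varepsilon^2\,\mathbb E(N+1)\ge\mathbb E\int_0^1|\sigma(X(t))|^2dt-6M\varepsilon .$$

This proves part (a). ∎

### 7.2. The number of queries

Suppose that an algorithm makes few queries. We change $\sigma$ away from the queried points so that the Itô correction pushes the solution out of a tube around the output. The algorithm then reports that tube more often than the new solution stays in it.

Fix $q$ with $\max(2,3\kappa)<q<k-2$, and put

$$\Lambda=\omega(\varepsilon)/\varepsilon,\qquad n=\lceil\Lambda^\kappa\rceil,\qquad T=\lfloor\varepsilon^{-2}\rfloor.$$

Constants $c,C>0$ do not depend on $\varepsilon$ or on the algorithm. We take $\varepsilon$ small, so that $n$ and $T$ are large.

Let $\mu=0$ and $\sigma_0z=(z_1,\dots,z_k,0,\dots,0)$. Assume that an $\varepsilon$-correct algorithm makes at most $\varepsilon^{-2}\Lambda^\kappa\le2nT$ queries on average on this equation. We regard the algorithm as a function of a random seed and of the answers to its queries.

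Measure space in units of $\varepsilon$ and time in units of $\varepsilon^2$. The tolerance becomes $1$, and we use only times in $[0,T]$. The first $k$ coordinates of a point $x$ are denoted by $b$.

**Step 1: a likely record of the run.** Couple the seed with the solution $(B,0)$ so that the output is within $1$ of it. For $0\le j<T$, let $\beta_j\in\mathbb Z^k$ be nearest to $B(j)$. Let $R_j$ be the least positive integer with $|B-\beta_j|\le R_j$ on $[j,j+1]$. Put

$$O_r=\bigcup_j\{x\in\mathbb R^d:\ |x-(\beta_j,0)|\le R_j+r\}.$$

Round each query in $O_3$ to a nearest point of $n^{-3}d^{-1/2}\mathbb Z^d$, and let $H$ be the resulting set. We have $\mathbb E|B(t)|^{-q}=Ct^{-q/2}$ and $q>2$. By Markov's inequality, with probability at least $1/2$,

$$\sum_jR_j^d\le CT,\qquad\sum_{i,j}(1+|\beta_i-\beta_j|)^{-q}\le CT,\qquad|H|\le CnT. \tag{7.1}$$

We count the records $((\beta_j,R_j)_j,H)$ that satisfy (7.1). There are at most $e^{CT}$ sequences $(R_j)$. Since $\beta_0=0$ and $|\beta_{j+1}-\beta_j|\le R_j+\sqrt k$, each allows at most $\prod_jCR_j^k\le e^{CT}$ sequences $(\beta_j)$. The set $H$ consists of at most $CnT$ points chosen among at most $Cn^{3d}T$. So there are at most $e^{CnT\log n}$ records.

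Fix a most likely one. Let $\mathcal E$ be the set of seeds for which the run on $\sigma_0$ has both of the following properties:

- every query is outside $O_3$ or within $n^{-3}/2$ of $H$;
- the output is within $R_j+1$ of $(\beta_j,0)$ on $[j,j+1]$, for every $j$.

Then $\mathbb P(\mathcal E)\ge e^{-CnT\log n}$.

**Step 2: a perturbation that these runs do not see.** Let $P$ be the multiset formed by $H$ and $n$ copies of each point of $\mathbb Z^d\cap O_3$. Then $|P|\le CnT$, $0\in P$, and every point of $O_3$ is within $\sqrt d$ of $P$. Define

$$u_i(x)=\sum_{p\in P}|x-p|^{-q-i},\qquad\varrho=u_0^{-1/q},$$

with $\varrho=0$ on $P$. Then $\varrho\le\operatorname{dist}(\cdot,P)$. Off $P$ we have $|D^iu_0|\le Cu_i$, $u_i\le u_0\varrho^{-i}$ and $u_1^2\le u_0u_2$. Hence

$$|D^i\varrho|\le C\varrho^{1-i}\quad(1\le i\le3),\qquad|D\varrho|^2+\varrho|D^2\varrho|\le C\varrho^2u_2/u_0. \tag{7.2}$$

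The Laplacian in the first $k$ coordinates satisfies $\Delta_b|x|^{-q}\le-q(k-q-2)|x|^{-q-2}$. Since $u\mapsto u^{-1/q}$ is convex and decreasing,

$$\Delta_b\varrho\ge(k-q-2)\,\varrho\,u_2/u_0. \tag{7.3}$$

Let $\phi$ be smooth and zero on $[0,n^{-3}]$, with $0\le\phi'''\le1$ everywhere and $\phi'''=1$ on $[2n^{-3},\infty)$. Then $0\le\phi^{(i)}(r)\le r^{3-i}$ for $i\le3$, and $\phi'(r)\ge r^2/8$ for $r\ge4n^{-3}$. Let $\psi$ be a smooth cutoff, equal to one near $O_2$ and supported in $O_3$, with derivatives up to order three bounded by $C$. Put

$$F=\psi\,\phi(\varrho).$$

By (7.2), $F$ and its derivatives up to order three are bounded by $C$. Moreover, $F$ vanishes in a neighbourhood of every query made with a seed in $\mathcal E$.

We next choose a direction. Write $p=(p',p'')\in\mathbb R^k\times\mathbb R^{d-k}$. For a unit vector $v\in\mathbb R^{d-k}$, let $s_p\le1$ be the distance from $v$ to the span of $p''$. Then $|yv-p''|\ge|y|s_p$ for all real $y$. If $v$ is uniform on the sphere, $\mathbb Es_p^{-q}\le C$, because $q<d-k-1$. So we can fix $v$ with

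$$\sum_{p\in P}s_p^{-q}\le CnT. \tag{7.4}$$

Let $\partial_v$ denote differentiation along $(0,v)$. For a small constant $a>0$ put

$$\eta=a\,\varepsilon\,\omega(\varepsilon),\qquad f=\frac{\eta\,\nabla_bF}{1-\eta\,\partial_vF}.$$

In the original units, define

$$\sigma(x)z=\sigma_0z+\big(f(x/\varepsilon)\cdot(z_1,\dots,z_k)\big)\,(0,v).$$

The function $f$ and its first two derivatives are bounded by $C\eta$. So $\nabla\sigma$ has modulus of continuity at most $Ca\,\omega(\varepsilon)\min(1,r/\varepsilon)$. By concavity and monotonicity this is at most $Ca\,\omega(r)$. For small $a$ and $\varepsilon$, therefore, $(0,\sigma)\in\mathcal C_\omega$.

In the rescaled units the new solution is $X=(B,yv)$, where $B$ is a Brownian motion and $dy=f(X)\cdot dB$. Let

$$\mathcal A=\big\{|X(t)-(\beta_j,0)|\le R_j+2\ \text{ for all }j<T\text{ and }t\in[j,j+1]\big\}.$$

Seeds in $\mathcal E$ produce the same run on $\sigma$ as on $\sigma_0$. Correctness on $\sigma$ therefore forces

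$$\mathbb P(\mathcal A)\ge e^{-CnT\log n}. \tag{7.5}$$

**Step 3: a monotone quantity.** Put $U=\eta F(X)-y$, so that $U(0)=0$. The choice of $f$ cancels the martingale part of $U$, and Itô's formula gives

$$\dot U=\eta\Big(\tfrac12\Delta_bF+f\cdot\nabla_b\partial_vF+\tfrac12|f|^2\partial_v^2F\Big)(X).$$

This vanishes near $P$. Elsewhere on $O_2$, (7.2) and (7.3) give

$$\Delta_bF\ge c\,\phi'(\varrho)\,\varrho\,u_2/u_0,\qquad|f|\le C\eta\,\phi'(\varrho),\qquad|D^2F|\le C\varrho^3u_2/u_0.$$

Since $\varrho\le C$ on $O_2$ and $\eta$ is small, the first term dominates. On $\mathcal A$ we thus have

$$\dot U\ge c\,\eta\,\phi'(\varrho)\,\varrho\,u_2/u_0\ge0. \tag{7.6}$$

**Step 4: growth at most times.** By (7.1), there is a set $\mathcal J$ of at least $7T/8$ indices $j$ with $R_j\le C$ and $\sum_i(1+|\beta_i-\beta_j|)^{-q}\le C$. Given $z\in\mathbb R^k$, choose $j_0\in\mathcal J$ with $\beta_{j_0}$ nearest to $z$. Then $|\beta_j-\beta_{j_0}|\le2|\beta_j-z|$ for all $j\in\mathcal J$, and so

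$$\sum_{j\in\mathcal J}(1+|\beta_j-z|)^{-q}\le C.$$

With (7.4), this shows that at least $3T/4$ indices $j\in\mathcal J$ satisfy

$$\sum_{p\in P}s_p^{-q}\,(1+|\beta_j-p'|)^{-q}\le Cn. \tag{7.7}$$

Call these indices *good*.

Fix a good $j$ and a point $x=(b,yv)$ with $|x-(\beta_j,0)|\le R_j+2$. Let

$$P_j=\{p\in P:\ |p'-\beta_j|\le R_j+3\},\qquad d_j(b)=\min_{p\in P_j}|b-p'|.$$

By (7.7), $|P_j|\le\sum_{P_j}s_p^{-q}\le Cn$, and the points outside $P_j$ contribute at most $Cn$ to $u_0(x)$. The $n$ copies of $(\beta_j,0)$ contribute at least $cn$. Therefore

$$u_0(x)\le C\sum_{p\in P_j}|x-p|^{-q}.$$

We bound this sum in three ways: by Hölder's inequality, by $|x-p|\ge|y|s_p$, and by $|x-p|\ge d_j(b)$. The results are

$$u_2/u_0\ge c\,n^{-2/q}\varrho^{-2},\qquad\varrho\ge c\,n^{-1/q}\max\big(|y|,d_j(b)\big). \tag{7.8}$$

Now work on $\mathcal A$, at a time in a good interval $[j,j+1]$. There $U\le|y|+\eta\varrho^3\le Cn^{1/q}\varrho$, so

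$$\varrho\ge c\,n^{-1/q}\max\big(U,d_j(B)\big).$$

If this maximum is at least $n^{-2}$, then $\varrho\ge4n^{-3}$. By (7.6) and (7.8), $\dot U\ge c\eta n^{-2/q}\varrho$. We have shown that

$$\dot U\ge c\,\eta\,n^{-3/q}\max\big(U,d_j(B)\big)\qquad\text{whenever }\max\big(U,d_j(B)\big)\ge n^{-2}. \tag{7.9}$$

**Step 5: the contradiction.** Call the first $\lfloor T/4\rfloor$ good indices *early*, and put

$$\Theta=\sum_{j\text{ early}}\int_j^{j+1}\mathbf 1\{d_j(B(t))<n^{-2}\}\,dt,\qquad\Xi=\eta\,T\,n^{-3/q}\ge c\Lambda^{1-3\kappa/q}.$$

Since $q>3\kappa$, we have $\Xi/\log n\to\infty$ as $\varepsilon\downarrow0$.

Suppose that $\mathcal A$ occurs and $\Theta\le T/8$. By (7.6) and (7.9), $U\ge c\,\Xi\,n^{-2}\ge n^{-2}$ after the early intervals. At least $T/2$ good intervals remain. At the end of the last one, (7.9) gives $U\ge n^{-2}e^{c\Xi}$. But at that time $U\le|y|+\eta F\le C$. This is impossible for small $\varepsilon$. Hence $\mathcal A\subseteq\{\Theta>T/8\}$.

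Finally we use Khasminskii's lemma: if $w\ge0$ and $\sup_z\mathbb E_z\int_0^\infty w(B)\,dt\le1/2$, then $\sup_z\mathbb E_z\exp\int_0^\infty w(B)\,dt\le2$. In dimension $k\ge3$, the expected time spent in a ball of radius $r$ is at most $Cr^2$, from any starting point. The set $\{d_j<n^{-2}\}$ is a union of at most $Cn$ balls of radius $n^{-2}$, so its expected occupation time is at most $Cn^{-3}$. Applying the lemma on each early interval, with the Markov property, gives $\mathbb Ee^{cn^3\Theta}\le2^T$. Thus

$$\mathbb P(\mathcal A)\le2^Te^{-cn^3T/8}.$$

For large $n$ this contradicts (7.5), and part (b) is proved. ∎

## Appendix: proofs of results in Sections 2 and 5

*Proof of Lemma 5.1.* The function $w\mapsto\cosh\sqrt w$ is convex. So for given $|x|$ and $|v|$, the average of $\cosh|x+v|$ and $\cosh|x-v|$ is largest when $x$ and $v$ are collinear. This gives

$$\tfrac12\big(\cosh|x+v|+\cosh|x-v|\big)\le\cosh|x|\,\cosh|v|\le e^{|v|^2/2}\cosh|x|.$$

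If $F_i(\chi)>t$, then some $|\Sigma_k|$ exceeds $t$. Multiplying the one-step likelihood ratios up to the first such $k$, we get

$$2^sQ_{i,t}(\chi)\ge e^{-t^2/2}\cosh(t^2)\ge\tfrac12e^{t^2/2}. \tag{A.1}$$

For $t^2=2(u+i+3)$ the right side is at least $2^{u+i+2}$. So Step 2 is well defined. By (A.1), a uniform $\chi$ has $F_i>t$ with probability at most $2e^{-t^2/2}$. It therefore has $r\ge1$ with probability at most $\sum_{i\ge0}2e^{-i-4}<1/2$.

The output has $r(\chi)\le u\le1+\log^+(1/E)/\log2$. Hence $F_i(\chi)^2\le2(u+i+4)\le3(\lambda(E)+i)$.

If $E$ is exponential with rate one, each value $u\ge0$ has probability $2^{-u-1}$. A vector $\chi$ with $r(\chi)=u\ge1$ and $\iota(\chi)=i$ is returned with probability

$$2^{-u-1}\cdot2^{-i-1}\cdot Q_{i,t}(\chi)\cdot\frac{2^{u+i+2}\,2^{-s}}{Q_{i,t}(\chi)}=2^{-s}.$$

Step 3 spreads the remaining probability evenly over $\{r=0\}$. So the output is uniform. ∎

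*Proof of Lemma 5.2.* The set $S_m$ and the data (5.3) are functions of $\mathcal U$ and of the earlier signs. They do not use the variables $T_\ell^*$, which enter only the numbers $G_\ell$. The earlier signs are functions of $\mathcal U$, of $E_0^*,\dots,E^*_{m-1}$ and of earlier auxiliary draws, and $E_m^*$ is independent of all of these.

By Lemma 5.1, the signs of $S_m$ are therefore uniform given $\mathcal U$ and the earlier signs. This is the same conditional law as if independent fair signs had been drawn in advance and revealed in the same order. By (4.2), every dyadic interval is eventually split. So the signs are i.i.d., fair and independent of $\mathcal U$. Hence the $\xi_I$ are independent standard Gaussians, independent of $Z(1)$, and $Z$ is a Brownian motion.

Fix a dyadic interval $I$. Iterating (5.1) down to length $2^{-p}$ leaves the remainder $\sum_{J\in D_p,\,J\subseteq I}L_J$, whose second moment is $O(2^{-p})$. Thus $L_I=\sum_{J\subseteq I}\chi_Ja_J$ in $L^2$.

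Both $a_J$ and $\rho_J$ depend only on $\mathcal U$ and on the signs of strict ancestors of $J$. So the terms of this series are orthogonal, and remain so after multiplication by $\mathbf 1\{\rho_J\le\delta_m\}$. Since $\mathbb E|a_J|^2\le C|J|^2$,

$$\mathbb E\Big|L_I-\sum_{J\subseteq I,\ \rho_J>\delta_m}\chi_Ja_J\Big|^2\le C\sum_{|J|\le\delta_m^2}|J|^2\le C\delta_m^2 .$$

These bounds are summable in $m$, so the convergence is almost sure, simultaneously for all dyadic $I$. If $I\in\pi_\ell$, the finite sum on the left equals $L_I^\ell+\dots+L_I^{m-1}$. ∎

*Proof of Corollary 2.5.* For each integer $R$, multiply the coefficients by a smooth cutoff equal to one on the ball of radius $R$. The resulting equation lies in $\mathcal C_{\rm Lip}$ with a known constant $M_R$. Let $X^R$ be its solution.

Run Algorithm I with the original coefficients. The weights in (5.3) are normalized, so the stages and Proposition 3.1 do not involve $M$. At stage $\ell$, put $R(\ell)=\lceil\sup_t|\hat X^\ell(t)|\rceil+2$, and compute $G_\ell$ with the constants belonging to $M_{R(\ell)}$.

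On $\{R(\ell)=R\}$, all quantities in Procedure A coincide with those of the cut-off equation. Section 6 uses the weighted part of (S4) only at stage $\ell$, so it applies on this event. It gives $\sup|\hat X^\ell-X^R|\le G_\ell\delta_\ell$. If $G_\ell\delta_\ell<\varepsilon<1$, then $X^R$ stays inside the ball and equals $X$. This is (T3).

Section 6.3 likewise gives $\mathbb P(R(\ell)=R,\ G_\ell>\delta_\ell^{-1/2})\le C(R)\,\delta_\ell$, which is summable in $\ell$. On $\{\sup|X|\le R-3\}$, the Euler schemes of the cut-off equation converge uniformly to $X$ almost surely, by the usual mean square bound and Borel–Cantelli. They eventually coincide with the original schemes, so $R(\ell)\le R$ for large $\ell$. Since $X$ does not explode, $R(\ell)$ is almost surely bounded. Hence $G_\ell\delta_\ell\to0$ almost surely, and Algorithm II terminates. ∎

## References

[1] A. Beskos, S. Peluchetti and G. Roberts. ε-strong simulation of the Brownian path. *Bernoulli* 18 (2012).

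[2] J. Blanchet, X. Chen and J. Dong. ε-strong simulation for multidimensional stochastic differential equations via rough path analysis. *Ann. Appl. Probab.* 27 (2017), 275–336. arXiv:1403.5722.

[3] J. Blanchet, J. Jin and H. Liu. Exact simulation of multivariate diffusions and bridges. arXiv:2610.11330 (2026).

[4] J. Blanchet and F. Zhang. Exact simulation for multivariate Itô diffusions. *Adv. Appl. Probab.* 52 (2020). arXiv:1706.05124.

[5] T. Cass, C. Litterer and T. Lyons. Integrability and tail estimates for Gaussian rough differential equations. *Ann. Probab.* 41 (2013).

[6] N. Chen and Z. Huang. Localization and exact simulation of Brownian motion-driven stochastic differential equations. *Math. Oper. Res.* 38 (2013).

[7] Y. Chen, J. Dong and H. Ni. ε-strong simulation of fractional Brownian motion and related stochastic differential equations. arXiv:1902.07824.

[8] J. Creutzig, T. Müller-Gronbach and K. Ritter. Free-knot spline approximation of stochastic processes. arXiv:math/0612313. (Contains lower bounds of the order in Theorem 2.3(a) for scalar diffusions.)

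[9] A. M. Davie. Differential equations driven by rough paths: an approach via discrete approximation. *Appl. Math. Res. Express* (2007). arXiv:0710.0772.

[10] M. Deaconu and S. Herrmann. Strong approximation of particular one-dimensional diffusions. arXiv:2006.04378.

[11] C. J. Maddison, D. Tarlow and T. Minka. A* sampling. *Advances in Neural Information Processing Systems* 27 (2014).

[12] I. Pinelis. Optimum bounds for the distributions of martingales in Banach spaces. *Ann. Probab.* 22 (1994).

[13] M. Pollock, A. M. Johansen and G. O. Roberts. On the exact and ε-strong simulation of (jump) diffusions. *Bernoulli* 22 (2016). arXiv:1302.6964.
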